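\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Individual rotation numbers for Jacobi matrices\\ with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Qq}{{\cal Q}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
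The eigenvalues of a Jacobi matrix with $N$ diagonal blocks of size $L$ are counted by $L$ eigenphases which are analytic in the energy. According to the oscillation theorem of Schulz-Baldes, each of them makes $N$ turns. It is shown that this holds for a cyclically ordered labeling, but fails for the analytic one: all positive integers $n_1,\ldots,n_L$ with sum $NL$ occur as numbers of turns. The possible rotation numbers are determined in all three symmetry classes. They are also classified jointly with the permutation of the eigenphases at infinite energy, both for positive and for arbitrary off-diagonal blocks. For random entries, the perturbative formula for the integrated density of states is extended to all energies, with a universal constant in the error bound. This gives the optimal order $\lambda^2$, uniformly in the energy, for the Anderson model in dimension $d\geq 3$.
\end{abstract}

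\section{Introduction}

Let $N\geq 2$ and $L\geq 1$, and consider
\begin{equation}
\label{eq-matrix}
H^N\;=\;
\begin{pmatrix}
V_1 & T_2 & & \\
T_2^* & V_2 & \ddots & \\
 & \ddots & \ddots & T_N\\
 & & T_N^* & V_N
\end{pmatrix}
\;=\;
\begin{pmatrix} H^{N-1} & W\\ W^* & V_N\end{pmatrix}
\end{equation}
with complex $L\times L$ blocks $V_n=V_n^*$ and $T_n$. We call $H^N$ {\sl regular} if all $T_n$ are positive definite. This is the class studied in \cite{SB}. Let $P:\CC^L\to\CC^{NL}$ be the inclusion of the last block, $\Kk$ the smallest $H^N$-invariant subspace containing the range of $P$, and $D=\dim\Kk$. If the $T_n$ are invertible, then $D=NL$. For $E\in\RR$ define, with the inverse taken on $\Kk$,
\begin{equation}
\label{eq-U}
U^E\;=\;\one-2\imath\,P^*(E-H^N+\imath PP^*)^{-1}P\;.
\end{equation}
Off the spectrum of $H^{N-1}$, the Schur complement formula gives
\begin{equation}
\label{eq-Z}
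U^E=(Z^E-\imath)(Z^E+\imath)^{-1}\;,\qquad
Z^E=E-V_N-W^*(E-H^{N-1})^{-1}W\;.
\end{equation}
Hence for regular $H^N$, the matrix $U^E$ is the unitary built in \cite{SB} from the transfer matrices.

The eigenvalues of $U^E$ can be written as $e^{\imath\theta_l^E}$, $l=1,\ldots,L$, with real analytic $\theta^E_l$ tending to $0$ as $E\to-\infty$. These {\sl analytic eigenphases} are unique up to their numbering. Their {\sl rotation numbers} are the integers
$$
n_l\;=\;\frac{1}{2\pi}\,\lim_{E\to\infty}\theta^E_l\;.
$$
If $-V_N$ has simple eigenvalues $s_1<\ldots<s_L$, there is a canonical numbering and a permutation $\sigma$, determined by
\begin{equation}
\label{eq-sigma}
-\cot\bigl(\tfrac12\theta^E_l\bigr)-E\;\longrightarrow\;
\begin{cases}
s_l & \mbox{as } E\to-\infty\;,\\
s_{\sigma(l)} & \mbox{as } E\to\infty\;.
\end{cases}
\end{equation}
The pair $(n,\sigma)$ is then called the {\sl monodromy} of $H^N$.

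\begin{theo}
\label{theo-osci}
{\rm (i)} $U^E$ is well-defined, unitary and real analytic, and
$$
\tfrac{1}{\imath}\,(U^E)^*\partial_EU^E\;\geq\;2\,\bigl(\one+(E-V_N)^2+T_N^*T_N\bigr)^{-1}\;.
$$
The multiplicity of $E$ as an eigenvalue of $H^N|_\Kk$ equals that of $-1$ as an eigenvalue of $U^E$. The rotation numbers are positive and their sum is $D$.

\vspace{.1cm}

\noindent {\rm (ii)} The eigenphases have a continuous, strictly increasing labeling with $\vartheta^E_1\leq\ldots\leq\vartheta^E_L\leq\vartheta^E_1+2\pi$, in which $\vartheta^E_l$ runs from $0$ to $2\pi\lfloor\frac{D+l-1}{L}\rfloor$. For regular $H^N$ this limit is $2\pi N$. With $\vartheta_{l+L}=\vartheta_l+2\pi$ for $l\in\ZZ$, the $j$th smallest eigenvalue of $H^N|_\Kk$ is the unique solution of $\vartheta^E_{L+1-j}=\pi$.

\vspace{.1cm}

\noindent In the remaining items, $n=(n_1,\ldots,n_L)$ is any tuple of positive integers and $\sigma$ any permutation of $\{1,\ldots,L\}$.

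\vspace{.1cm}

\noindent {\rm (iii)} The $n_l$ are the rotation numbers of a regular $H^N$ if and only if $\sum_l n_l=NL$.

\vspace{.1cm}

\noindent {\rm (iv)} The pair $(n,\sigma)$ is the monodromy of a regular $H^N$ if and only if
$$
\textstyle\sum_l n_l=NL\qquad\mbox{and}\qquad \sigma(l)>l\;\mbox{ whenever }\;n_l=1\;.
$$

\noindent {\rm (v)} The pair $(n,\sigma)$ is the monodromy of an $H^N$ with arbitrary $T_n$ if and only if
$$
\textstyle\sum_l n_l\leq NL\qquad\mbox{and}\qquad \sigma(l)\geq l\;\mbox{ whenever }\;n_l=1\;.
$$

\noindent {\rm (vi)} In {\rm (iii)}, {\rm (iv)} and {\rm (v)}, the matrix $H^N$ can be chosen real.

\vspace{.1cm}

\noindent {\rm (vii)} Let $L$ be even and $I=\left(\begin{smallmatrix}\nul&-\one\\ \one&\nul\end{smallmatrix}\right)$, and call an $L\times L$ matrix $Y$ self-dual if $I^*Y^tI=Y$. The $n_l$ are the rotation numbers of a regular $H^N$ with self-dual blocks if and only if $\sum_ln_l=NL$ and every value occurs in $n$ an even number of times.
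\end{theo}

Items (iii) to (vii) are the main result, while (i) and (ii) are elementary and essentially known. Matrix oscillation theory goes back to Lidskii and Bott, see \cite{Bot} and the history in \cite{SB2}. For regular $H^N$, the positivity of the phase velocity, the eigenvalue count and the value of $\sum_l n_l$ are due to Schulz-Baldes \cite{SB}. Periodic boundary conditions were added in \cite{SB2} and oscillations in the space variable in \cite{SU}. Berkolaiko, Fillman and Sims \cite{BFS} recently treated block Jacobi matrices on trees, including the correction by eigenvectors orthogonal to $\Kk$. Formula \eqref{eq-U} is the usual expression for a scattering matrix \cite{MW}.

These counting results concern the spectral flow of all eigenphases together. On the individual eigenphases, \cite[Theorem~1(iii)]{SB} asserts that $n_1=\ldots=n_L=N$ for every regular $H^N$. Item (iii) above shows that this fails for all $L\geq2$ and $N\geq 2$. A single analytic eigenphase can produce as many as $NL-L+1$ of the eigenvalues. Section~\ref{sec-example} contains a $4\times 4$ counterexample which can be checked by hand. The proof in \cite{SB} deforms $H^N$ into decoupled chains, but the $n_l$ can jump when a level crossing opens. Item (ii) is the form in which the assertion is true. In particular, it is true as stated if there are no level crossings.

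The conditions in (iv) and (v) say that the integers $\sigma(l)-l+(n_l-1)L$ are respectively positive and non-negative. Such sequences are the juggling patterns of period $L$, and $\sum_l(n_l-1)$ is the number of balls. By \cite{BEGW} there are $b^L$ patterns with fewer than $b$ balls. With $b=(N-1)L$, there are therefore exactly $b^L-(b-1)^L$ monodromies in (iv) and $(b+1)^L$ in (v).

To realize a given monodromy, we start from the spectral curve and recover the matrix from it. The curve has one real circle for each cycle of $\sigma$. The energy and the eigenvalue of $Z^E-E$ are two meromorphic functions on it, and the monodromy is read off from the relative position of their poles. The construction needs the freedom to choose the $T_n$. Which monodromies occur under the extra constraint $T_n=\one$ is not decided here.

\vspace{.2cm}

The application of rotation numbers in \cite{SB} is a perturbation theory for the integrated density of states (IDS), and this can be sharpened as well. Let $(V_n,T_n)_{n\geq1}$ be independent, identically distributed, bounded pairs of selfadjoint matrices. Set $V=\EE V_n$ and $T=\EE T_n$, and suppose only that $T>0$. Introduce
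$$
v_n=T^{-\frac12}(V_n-V)T^{-\frac12}\,,\quad
t_n=T^{-\frac12}(T_n-T)T^{-\frac12}\,,\quad
X=T^{-\frac12}(E-V)T^{-\frac12}\,.
$$
The strength $\lambda>0$ of the disorder and the distance to the band edges, internal ones included, are measured by
$$
\lambda^2=\tfrac1L\,\EE\Tr(v_n^2+t_n^2)\;,\qquad
\delta(E)=\min\bigl\{1,\,\dist(\mbox{spec}(X),\{-2,2\})\bigr\}\;.
$$
Let $\Nn$ be the IDS, and $\overline{\Nn}$ the IDS of the matrix with constant blocks $V$ and $T$.

\begin{theo}
\label{theo-perturb}
There is a universal constant $C$ such that for all $L$, all distributions as above and all $E\in\RR$,
$$
\bigl|\,\Nn(E)-\overline{\Nn}(E)\,\bigr|\;\leq\;C\,\frac{\lambda^2}{\delta(E)+\lambda^{4/3}}\;.
$$
\end{theo}

Theorem~2 of \cite{SB} gives an error $\Oo(\lambda^2)$ for real entries outside a discrete set of energies, with a bound that diverges at the band edges. Its leading term is the average of the IDS of the constant matrices with blocks $(V_n,T_n)$. Away from the band edges this differs from $\overline{\Nn}$ by $\Oo(\lambda^2)$, because $\overline{\Nn}$ is smooth in $(V,T)$ there. At a band edge that average is no longer the right leading term. For $L=1$, $T_n=1$, $V_n=\pm\lambda$ and $E=-2$ it is of order $\lambda^{1/2}$, whereas $\Nn(E)=\Oo(\lambda^{2/3})$.

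The band edges become dense in the thermodynamic limit, which was left open in \cite{SB}. The proof of Theorem~\ref{theo-perturb} covers this limit. Let $\Nn_\lambda$ be the IDS of the Anderson model $\Delta+\lambda\omega$ on $\ell^2(\ZZ^d)$. Here $\Delta$ is the adjacency matrix, and the $\omega_x$ are independent, identically distributed and bounded, with mean $0$ and variance $1$.

\begin{theo}
\label{theo-Anderson}
With a universal constant $C$, one has for all $E\in\RR$ and $0<\lambda\leq1$
$$
|\Nn_\lambda(E)-\Nn_0(E)|\;\leq\;C
\begin{cases}
\lambda^{2/3}\;, & d=1\;,\\
\lambda^2\log^2\bigl(2+\frac{1}{\lambda+\dist(E,\{-4,0,4\})}\bigr)\;, & d=2\;,\\
\lambda^2\;, & d\geq3\;.
\end{cases}
$$
For $d\neq2$ and every distribution of $\omega_x$, this is the exact order of $\sup_E|\Nn_\lambda(E)-\Nn_0(E)|$ as $\lambda\to0$.
\end{theo}

For $L=1$, the exponent $\frac23$ at a band edge is known from \cite{DG,SS}. H\"older bounds on $\Nn_\lambda-\Nn_0$ in all dimensions, with exponents below $1$, were obtained in \cite{HKS,HM,Sha}. For Gaussian potentials in $d\geq2$ and away from finitely many energies, the local law of \cite{BDH} gives finer information on the resolvent. Theorem~\ref{theo-Anderson} excludes no energy and allows singular distributions. We do not know whether the power of the logarithm for $d=2$ is optimal.

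\vspace{.2cm}

Section~\ref{sec-curves} collects what is needed about real curves. Theorem~\ref{theo-osci} is proved in Section~\ref{sec-Jacobi}, and Theorems~\ref{theo-perturb} and \ref{theo-Anderson} in Section~\ref{sec-random}.

\section{Hyperelliptic tools}
\label{sec-curves}

The ideas of this section are classical. Lemma~\ref{lem-increasing} is a case of the existence of separating functions on curves with the maximal number of real circles \cite{Ahl,KS}. Lemma~\ref{lem-residue} is an identity of Fay type for the Szeg\H{o} kernel \cite{Fay}, and its use for determinantal representations follows \cite{BV,HV}. On the curves used here everything is explicit, so full proofs are given.

\subsection{Increasing functions on a real curve}

For $m\geq1$ set $f(x)=\prod_{j=1}^m(x-2j)$ and $g(x)=\prod_{j=1}^m(x-2j-1)$. Let $\Xx$ be the compact connected Riemann surface of
$$
y^2\;=\;-f(x)\,g(x)\;.
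$$
It is branched over the $2m$ zeros of $fg$. At the two points over $x=\infty$, the functions $x$ and $y$ have poles of order $1$ and $m$. The real points form $m$ circles $\Xx_j$, lying over the intervals $[2j,2j+1]$. A real point with $y\neq0$ will be called {\sl ordinary}. Put
$$
w\;=\;\frac{y}{f(x)}\;,\qquad \nu\;=\;\frac{dx}{w}\;=\;f(x)\,\frac{dx}{y}\;.
$$
The poles of $w$ are simple and lie over the zeros of $f$. At these points $\nu$ has double zeros. The only poles of $\nu$ are double poles at the two points at infinity. On $\Xx_j$ the form $dx/y$ is real and has no zero, and $f$ does not change sign. Hence we can orient $\Xx_j$ so that $\nu\geq0$.

A finite set $A$ of ordinary points is {\sl admissible} if it meets every $\Xx_j$. It cuts the real circles into $|A|$ open arcs. For $q=(q_1,\ldots,q_m)$ with $q_j=(x_j,y_j)\in A\cap\Xx_j$, let $Q_q$ be the real polynomial of degree less than $m$ with $Q_q(x_j)=y_j$. Summing over all such $q$, define
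\begin{equation}
\label{eq-h}
h_A\;=\;-\sum_q\frac{y+Q_q(x)}{\prod_{j=1}^m(x-x_j)}\;.
\end{equation}

\begin{lemma}
\label{lem-increasing}
The poles of $h_A$ are exactly the points $a\in A$. They are simple, and $r_a=-\frac12\Res_a(h_A\nu)$ is positive. On each of the $|A|$ arcs, $h_A$ is an increasing real analytic diffeomorphism onto $\RR$.
\end{lemma}

\noindent {\bf Proof.} Each fraction in \eqref{eq-h} is finite at infinity, and also at $(x_j,-y_j)$ where its numerator vanishes. At $q_j$ it has a simple pole, and its product with $\nu$ has the residue $2f(x_j)/\prod_{i\neq j}(x_j-x_i)$. Numerator and denominator both have the sign $(-1)^{m-j}$. This proves the claims on the poles.

In a local coordinate $t$ at $a$ with $dt=\nu$, one has $h_A=-2r_a/t+\Oo(1)$. Thus the real function $h_A$ runs from $-\infty$ to $\infty$ along each arc. The degree of $h_A$ is $|A|$, which is the number of arcs. Hence every real value is taken exactly once on each arc, and with multiplicity one. \hfill$\Box$

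\subsection{The Szeg\H{o} kernel}

Set
$$
k(p,q)\;=\;\frac{w(p)+w(q)}{x(p)-x(q)}\;=\;-\,k(q,p)\;.
$$
Let $q$ be ordinary. The function $k(\cdot,q)$ has a simple pole at $q$, with $\Res_q(k(\cdot,q)\nu)=2$. Its singularity at the other point over $x(q)$ is removable. Its remaining poles are those of $w$, and it vanishes at infinity. For distinct ordinary points, $k(p,q)$ is real.

\begin{lemma}
\label{lem-residue}
Let $A$ be admissible and let $p\neq q$ be ordinary points outside $A$. Then
$$
\sum_{a\in A}r_a\,k(p,a)\,k(q,a)\;=\;\bigl(h_A(p)-h_A(q)\bigr)\,k(p,q)\;,\qquad
\sum_{a\in A}r_a\,k(p,a)^2\;>\;0\;.
$$
\end{lemma}

\noindent {\bf Proof.} Consider the form $h_A\,k(\cdot,p)\,k(\cdot,q)\,\nu$. Over the zeros of $f$, the double zeros of $\nu$ cancel the poles of the two kernels. At infinity, the zeros of the kernels cancel the double poles of $\nu$. The remaining residues are $2h_A(p)k(p,q)$ at $p$, $2h_A(q)k(q,p)$ at $q$, and $-2r_ak(a,p)k(a,q)$ at $a\in A$. Their sum vanishes, which is the identity. As $q\to p$, its r.h.s.\ tends to $2(dh_A/\nu)(p)$, which is positive by Lemma~\ref{lem-increasing}. \hfill$\Box$

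\subsection{The matrices associated to two admissible sets}

Let $A=\{a_1,\ldots,a_L\}$ and $B=\{b_1,\ldots,b_M\}$ be disjoint admissible sets. Write $e=h_A$ and $s=h_B$. Let $r_l$ and $\rho_j$ be the positive numbers of Lemma~\ref{lem-increasing} for $e$ at $a_l$ and for $s$ at $b_j$. Define real matrices of sizes $M\times M$, $M\times L$ and $L\times L$ by
\begin{equation}
\label{eq-data}
H'=\diag\bigl(e(b_j)\bigr)\;,\qquad
W_{jl}=\sqrt{\rho_jr_l}\;k(b_j,a_l)\;,\qquad
V'=-\diag\bigl(s(a_l)\bigr)\;.
\end{equation}
Among the arcs cut out by $A$, consider the one starting at $a_l$, and let $p_l(E)$ be its point with $e(p_l(E))=E$. By Lemma~\ref{lem-increasing}, this point is real analytic in $E\in\RR$.

\begin{proposi}
\label{prop-rep}
For all but finitely many $E\in\RR$, the eigenvalues of the matrix $E-V'-W^t(E-H')^{-1}W$, listed with multiplicity, are $E+s(p_l(E))$, $l=1,\ldots,L$.
\end{proposi}

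\noindent {\bf Proof.} For an ordinary point $p\notin A\cup B$ define $\psi(p)\in\RR^L$ and $\chi(p)\in\RR^M$ by
$$
\psi_l(p)=\sqrt{r_l}\;k(p,a_l)\;,\qquad \chi_j(p)=\sqrt{\rho_j}\;k(p,b_j)\;.
$$
Apply Lemma~\ref{lem-residue} to $A$ with $q=b_j$, and to $B$ with $q=a_l$. As $k$ is antisymmetric, this gives
$$
W\psi(p)=(e(p)-H')\,\chi(p)\;,\qquad W^t\chi(p)=-(s(p)+V')\,\psi(p)\;.
$$
If $E=e(p)$ is not an eigenvalue of $H'$, it follows that
$$
\bigl(E-V'-W^t(E-H')^{-1}W\bigr)\,\psi(p)\;=\;(E+s(p))\,\psi(p)\;.
$$
For all but finitely many $E$, the $L$ distinct points $p_l(E)$ are ordinary and outside $B$. The function $e$ has the same value at all of them. By Lemma~\ref{lem-residue}, the vectors $\psi(p_l(E))$ are therefore non-zero and pairwise orthogonal, so they form a basis. \hfill$\Box$

\begin{lemma}
\label{lem-Krylov}
Let $M=(N-1)L$ and fix $A$. After an arbitrarily small displacement of the points of $B$ along the real circles, the square matrix $(W,H'W,\ldots,(H')^{N-2}W)$ is invertible.
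\end{lemma}

\noindent {\bf Proof.} Up to the factor $\sqrt{\rho_j}$, the $j$th row consists of the values at $b_j$ of the $M$ meromorphic functions $p\mapsto e(p)^n\psi_l(p)$, where $0\leq n\leq N-2$ and $1\leq l\leq L$. These functions do not depend on $B$. They are linearly independent. Indeed, in a non-trivial combination take a term $(n,l)$ with non-zero coefficient and maximal $n$. It has a pole of order $n+1$ at $a_l$, while all other terms have order at most $n$ there.

Since $\Xx$ is connected, the functions remain independent on every real open arc. Their vectors of values on such an arc thus lie in no proper subspace. Hence $b_1,\ldots,b_M$ can be chosen successively, each in a prescribed small arc, so that every row is independent of the preceding ones. \hfill$\Box$

\section{Eigenphases of Jacobi matrices with matrix entries}
\label{sec-Jacobi}

\subsection{Monotonicity and the sum of the rotation numbers}

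\noindent {\bf Proof} of Theorem~\ref{theo-osci}(i). We work on $\Kk$, which is also invariant under $PP^*$, and write $H=H^N|_\Kk$. Let $\phi\in\Kk$ be a unit vector with $(H-\imath PP^*)\phi=z\phi$. Then $\Im m\,z=-\|P^*\phi\|^2$. If $P^*\phi$ were zero, $\phi$ would be an eigenvector of $H$ orthogonal to the range of $P$, and thus to $\Kk$. So the eigenvalues $z_1,\ldots,z_D$ of $H-\imath PP^*$ lie in the open lower half-plane. Consequently $G=(E-H+\imath PP^*)^{-1}$ exists and is analytic for real $E$.

The identity $G^*-G=2\imath\,G^*PP^*G$ gives $(U^E)^*U^E=\one$ and $(U^E)^*P^*G=P^*G^*$. As $\partial_EU^E=2\imath P^*G^2P$, one obtains
$$
\tfrac1\imath\,(U^E)^*\partial_EU^E\;=\;2\,(GP)^*GP\;.
$$
The matrix $Y=(E-H-\imath PP^*)P$ satisfies $Y^*GP=\one$ and $Y^*Y=\one+(E-V_N)^2+T_N^*T_N$. Inserting the orthogonal projection $Y(Y^*Y)^{-1}Y^*$ shows $(GP)^*GP\geq(Y^*Y)^{-1}$, which is the claimed bound.

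For $v\in\CC^L$ and $\phi=\imath GPv$, one has $U^Ev=v-2P^*\phi$ and $(E-H)\phi=\imath P(v-P^*\phi)$. Thus $U^Ev=-v$ if and only if $H\phi=E\phi$. Every solution of $H\phi=E\phi$ arises in this way, from $v=P^*\phi$. Since $GP$ is injective, the two multiplicities agree.

By Rellich's theorem \cite[Chapter~II]{Kat}, a real analytic path of unitaries has real analytic eigenvalues and orthonormal eigenvectors. The derivative $\partial_E\theta^E_l$ is the expectation of $\frac1\imath(U^E)^*\partial_EU^E$ in the corresponding eigenvector, so it is positive. As $U^E\to\one$ for $E\to\pm\infty$, the $n_l$ are positive integers. Finally
$$
\det U^E\;=\;\frac{\det(E-H-\imath PP^*)}{\det(E-H+\imath PP^*)}\;=\;\prod_{j=1}^D\frac{E-\overline{z_j}}{E-z_j}\;.
$$
Each factor winds once around the unit circle in the positive sense, so $\sum_ln_l=D$. \hfill$\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-osci}(ii). Arrange the numbers $\theta^E_l+2\pi k$, with $1\leq l\leq L$ and $k\in\ZZ$, in a non-decreasing sequence $(\vartheta^E_j)_{j\in\ZZ}$. Then $\vartheta^E_{j+L}=\vartheta^E_j+2\pi$. A shift of the index by one changes $\sum_{j=1}^L\vartheta^E_j$ by $2\pi$, so there is exactly one indexing for which this sum equals $\sum_l\theta^E_l$.

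Near a given energy, choose $c$ not congruent to any eigenphase and sort the $L$ representatives in $(c,c+2\pi)$. The sorted functions are continuous and strictly increasing. They agree with the $\vartheta_j^E$ up to a shift of the index, and this shift is locally constant because the sums are continuous. Hence each $\vartheta^E_j$ is continuous and strictly increasing.

The limits of $\vartheta^E_1,\ldots,\vartheta^E_L$ at $-\infty$ and at $\infty$ are ordered multiples of $2\pi$ differing by at most $2\pi$. Their sums are $0$ and $2\pi D$ respectively, and this forces the stated values. The equation $\vartheta^E_{L+1-j}=\pi$ therefore has a solution exactly for $1\leq j\leq D$. These solutions are non-decreasing in $j$. By (i), they list the eigenvalues of $H^N|_\Kk$ with multiplicity. \hfill$\Box$

\subsection{Constraints on the monodromy}

Let us prove that the conditions in items (iii), (iv), (v) and (vii) are necessary. Those on $\sum_ln_l$ follow from (i).

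By \eqref{eq-Z}, the eigenvalues of $Z^E$ are $\mu^E_l=-\cot(\frac12\theta^E_l)$. One has $Z^E-E\to-V_N$ as $E\to\pm\infty$, which justifies the definition \eqref{eq-sigma}. Suppose that $n_l=1$. Then $0<\theta^E_l<2\pi$, so $\mu^E_l$ is analytic on all of $\RR$. Off the spectrum of $H^{N-1}$, with a corresponding analytic unit eigenvector $v^E_l$,
$$
\partial_E(\mu^E_l-E)\;=\;\bigl\|(E-H^{N-1})^{-1}Wv^E_l\bigr\|^2\;\geq\;0\;.
$$
Hence $s_{\sigma(l)}\geq s_l$. If $T_N$ is invertible, then $W$ is injective and both inequalities are strict. This gives the conditions on $\sigma$ in (iv) and (v).

If $H^N$ is regular with self-dual blocks, then $U^E$ is self-dual by \eqref{eq-U}. Thus $I(U^E-z)$ is skew-symmetric, and its determinant is the square of its Pfaffian. All eigenvalues of $U^E$ therefore have even multiplicity. Two different analytic eigenphases are congruent modulo $2\pi$ only on a discrete set of energies. So each function occurs an even number of times among $\theta_1,\ldots,\theta_L$, which gives the condition in (vii).

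\subsection{Realization of a given monodromy}

The following is the block Lanczos reduction.

\begin{lemma}
\label{lem-Lanczos}
Let $H'$ and $V'$ be real symmetric of sizes $(N-1)L$ and $L$, and let $W$ be real of size $(N-1)L\times L$. Then there is a real matrix $H^N$ of the form \eqref{eq-matrix} with $V_N=V'$ and $Z^E=E-V'-W^t(E-H')^{-1}W$. If $(W,H'W,\ldots,(H')^{N-2}W)$ is invertible, then $H^N$ can be chosen regular.
\end{lemma}

\noindent {\bf Proof.} Choose subspaces $\{0\}=F_0\subset F_1\subset\ldots\subset F_{N-1}=\RR^{(N-1)L}$ with $\dim F_n=nL$, such that $F_1$ contains the range of $W$ and $H'F_n\subset F_{n+1}$. This can be done inductively, because $F_n+H'F_n=F_n+H'(F_n\ominus F_{n-1})$ has dimension at most $(n+1)L$. Use an orthonormal basis of $F_n\ominus F_{n-1}$ for the block with index $N-n$. In these bases, $\left(\begin{smallmatrix}H'&W\\ W^t&V'\end{smallmatrix}\right)$ has the form \eqref{eq-matrix}, and the Schur complement $Z^E$ is unchanged.

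With its block rows in reverse order, $(W,\ldots,(H')^{N-2}W)$ is now block triangular with diagonal blocks $T_N$, $T_{N-1}T_N$, \ldots, $T_2\cdots T_N$. If it is invertible, so are all $T_n$. By the polar decomposition, an orthogonal basis change in block $N-1$ makes $T_N$ positive. One in block $N-2$ then makes $T_{N-1}$ positive, and so on. \hfill$\Box$

\vspace{.2cm}

\noindent {\bf Proof} of sufficiency in Theorem~\ref{theo-osci}(iv). Let $c_1,\ldots,c_m$ be the cycles of $\sigma$, fixed points included, and let $\Xx$ be the curve with $m$ real circles. The largest element $l$ of a cycle has $\sigma(l)\leq l$, hence $n_l\geq2$. Therefore
$$
M_j\;=\;\sum_{l\in c_j}(n_l-1)\;\geq\;1\;,\qquad \sum_{j=1}^mM_j\;=\;(N-1)L\;.
$$
Let $B$ consist of $M_j$ ordinary points on each $\Xx_j$, and put $s=h_B$. Choose real numbers $s_1<\ldots<s_L$ different from the finitely many values of $s$ at the branch points and at the points over $x(B)$.

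Next we place the points $a_l$, $l\in c_j$, on $\Xx_j$. By Lemma~\ref{lem-increasing}, $s$ increases from $-\infty$ to $\infty$ on each of the $M_j$ arcs of $\Xx_j\setminus B$. Start with some $l\in c_j$ and a point $a_l\in\Xx_j$ at which $s=s_l$. Move from $a_l$ in the positive direction across exactly $n_l-1$ points of $B$, and stop where $s=s_{\sigma(l)}$. Call this point $a_{\sigma(l)}$. The step is possible also for $n_l=1$, because then $s_{\sigma(l)}>s_l$. Repeat it along the cycle $c_j$. In the end $M_j$ points of $B$ have been crossed and $s$ has its initial value again. So we are back at the starting point, after exactly one turn around $\Xx_j$.

This yields an admissible set $A=\{a_1,\ldots,a_L\}$ with $x(A)\cap x(B)=\emptyset$ and two further properties:
\begin{itemize}
\item[(a)] The arc cut out by $A$ which starts at $a_l$ ends at $a_{\sigma(l)}$ and contains $n_l-1$ points of $B$.
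\item[(b)] One has $s(a_1)<\ldots<s(a_L)$.
\end{itemize}
By \eqref{eq-h}, the values $h_B(a_l)$ depend continuously on $B$. Hence (a) and (b) persist when $B$ is displaced as in Lemma~\ref{lem-Krylov}. After this displacement, Lemma~\ref{lem-Lanczos} turns the matrices \eqref{eq-data} into a real regular $H^N$. The ordered eigenvalues of $-V_N$ are the numbers $s(a_l)$.

By Proposition~\ref{prop-rep}, the eigenvalues of $Z^E$ are $\mu^E_l=E+s(p_l(E))$ for all but finitely many $E$. By (a) and Lemma~\ref{lem-increasing}, the function $\mu_l^E$ is meromorphic along $\RR$, has $n_l-1$ simple poles there and increases between them. Moreover, $\mu^E_l-E$ tends to $s(a_l)$ at $-\infty$ and to $s(a_{\sigma(l)})$ at $\infty$. Therefore
$$
\frac{\mu^E_l-\imath}{\mu^E_l+\imath}\;=\;e^{\imath\theta^E_l}
$$
with a real analytic function $\theta^E_l$ increasing from $0$ to $2\pi n_l$. By \eqref{eq-Z} and continuity, these are the eigenvalues of $U^E$ for all real $E$. Thus the $\theta_l^E$ are the analytic eigenphases, and the monodromy is $(n,\sigma)$. \hfill$\Box$

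\vspace{.2cm}

\noindent {\bf Proof} of the remaining claims of Theorem~\ref{theo-osci}. For (iii), note that $\sum_ln_l=NL>L$. After renumbering one may thus assume $n_L\geq2$. Then (iv) applies to the cyclic permutation with $\sigma(l)=l+1$ for $l<L$.

For (v), call an index $l$ trivial if $n_l=1$ and $\sigma(l)=l$. If all indices are trivial, take $T_N=\nul$ and any real $V_N$ with simple spectrum. Otherwise, the non-trivial indices satisfy the strict condition on $\sigma$ in (iv). Construct $B$, the numbers $s_1<\ldots<s_L$, and the points $a_l$ for non-trivial $l$ as above, and omit the displacement of $B$. This gives matrices \eqref{eq-data} with $M=\sum_l(n_l-1)\leq(N-1)L$. For each trivial $l$, add a zero column to $W$ and a diagonal entry $-s_l$ to $V'$. This produces the eigenvalue $\mu_l^E=E+s_l$, as required. Finally fill up $H'$ and $W$ with zeros to the size $(N-1)L$ and use Lemma~\ref{lem-Lanczos}.

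All these matrices are real, which is (vi). For (vii), keep half of the occurrences of every value in $n$. Realize this tuple by a real regular matrix with blocks of size $\frac L2$, and replace every block $Y$ by the self-dual block $\diag(Y,Y)$. This doubles each eigenphase. \hfill$\Box$

\subsection{An example}
\label{sec-example}

Let $L=N=2$ and
$$
V_1=V_2=\begin{pmatrix}-9&0\\0&-5\end{pmatrix}\;,\qquad
T_2=\begin{pmatrix}6&3\\3&2\end{pmatrix}>0\;.
$$
The eigenvalues of $H^2$ are $-16,-6,-6,0$. From \eqref{eq-Z} one finds
$$
Z^E\;=\;E+7-\frac{29E+171}{(E+5)(E+9)}+\frac{2(E+6)}{(E+5)(E+9)}\begin{pmatrix}E&-12\\-12&-E\end{pmatrix}\;.
$$
The analytic branches of its eigenvalues are
$$
\mu^E_\pm\;=\;E+7+\frac{\pm\,2(E+6)\sqrt{E^2+144}-29E-171}{(E+5)(E+9)}\;.
$$
For the upper sign, the numerator vanishes at both $E=-5$ and $E=-9$. For the lower sign it vanishes at neither. So $\mu_+$ has no pole and $\mu_-$ has two. The analytic eigenphases tend to $2\pi$ and $6\pi$, and neither tends to $2\pi N=4\pi$.

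\section{Random matrix entries}
\label{sec-random}

In the setting of Theorem~\ref{theo-perturb}, the IDS is
$$
\Nn(E)\;=\;\lim_{N\to\infty}\frac1{NL}\;\EE\;\#\{\mbox{eigenvalues of }H^N\leq E\}\;.
$$
A perturbation of rank $r$ changes the count by at most $r$. Hence the count is additive in $N$ up to a bounded error, the limit exists for every $E$, and it does not depend on boundary conditions. We fix $E$ and estimate the number of eigenvalues passing through $E$ while the disorder is switched on. Jensen's formula in a complex coupling constant reduces this to an upper bound on the growth of transfer matrices. For such a bound, hyperbolic and elliptic channels need not be separated.

\subsection{Complex coupling}

Multiply all blocks of $H^N-E$ on both sides by $T^{-1/2}$, and pass to an orthonormal basis in which $X=\diag(x_1,\ldots,x_L)$. By Sylvester's law of inertia, we have to count the non-positive eigenvalues of the matrix with diagonal blocks $v_n-X$ and off-diagonal blocks $\one+t_n$.

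First replace by $0$ all eigenvalues of $t_n$ of modulus larger than $\frac14$. The removed part has rank at most $16\Tr t_n^2$ and trace norm at most $4\Tr t_n^2$. Hence the value $\Nn'$ of the new IDS satisfies $|\Nn(E)-\Nn'|\leq32\lambda^2$. From now on $t_n$ denotes the truncated matrix. With the Schatten norms $\|\cdot\|_1$ and $\|\cdot\|_2$, one has
$$
\|t_n\|\leq\tfrac14\;,\qquad \|\EE\, t_n\|_1\leq4L\lambda^2\;,\qquad \EE\, v_n=\nul\;,\qquad \EE(\|v_n\|_2^2+\|t_n\|_2^2)\leq L\lambda^2\;.
$$

Now replace $(v_n,t_n)$ by $(zv_n,zt_n)$, and set $R_n=(\one+zt_n)^{-1}$. The transfer matrices are analytic and invertible for $|z|<4$, and they factor as
$$
\Tt_n(z)=\begin{pmatrix}(X-zv_n)R_n&-R_n^{-1}\\ R_n&\nul\end{pmatrix}=\Tt\,(\one+\Pp_n(z))\;,
$$
where
$$
\Tt=\begin{pmatrix}X&-\one\\ \one&\nul\end{pmatrix}\;,\qquad
\Pp_n(z)=\begin{pmatrix}-zt_nR_n&\nul\\ zv_nR_n&zt_n\end{pmatrix}\;.
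$$
For $|z|=2$ one has $\|R_n\|\leq2$. Using also $R_n=\one-zt_nR_n$, one obtains on this circle
\begin{equation}
\label{eq-moments}
\EE\|\Pp_n(z)\|_2^2\;\leq\;20L\lambda^2\;,\qquad
\|\EE\,\Pp_n(z)\|_1\;\leq\;28L\lambda^2\;.
\end{equation}
The second bound comes from $4\|\EE\, t_n\|_1+8\,\EE\|t_n\|_2^2+8\,\EE(\|v_n\|_2\|t_n\|_2)$.

For a square matrix $\Rr$, let $\Gamma(\Rr)$ be the sum of $\log^+$ of its singular values. Equivalently, $\Gamma(\Rr)=\max_{k\geq0}\log\|\Lambda^k\Rr\|$. Let $\gamma(\Rr)$ be the sum of $\log^+$ of the moduli of its eigenvalues.

\begin{proposi}
\label{prop-Jensen}
Let $\Mm$ be any invertible $2L\times2L$ matrix, $\Rr=\Mm\Tt\Mm^{-1}$ and $\Qq_n=\Mm\Pp_n\Mm^{-1}$. Then
$$
L\log(2)\,\bigl|\Nn'-\overline{\Nn}(E)\bigr|\;\leq\;\Gamma(\Rr)-\gamma(\Rr)+\max_{|z|=2}\Bigl(\|\EE\,\Qq_1(z)\|_1+\tfrac12\,\EE\|\Qq_1(z)\|_2^2\Bigr)\;.
$$
\end{proposi}

\noindent {\bf Proof.} For $z\in[0,1]$, let $H_\kappa(z)$ be the selfadjoint matrix on $N\geq 3$ sites with blocks $zv_n-X$ and $\one+zt_n$, closed to a ring by the block $\one+zt_1$ and the boundary condition $\phi_{n+N}=e^{\imath\kappa}\phi_n$. Its kernel is isomorphic to that of $\Tt_N(z)\cdots\Tt_1(z)-e^{\imath\kappa}$. The dimension of the kernel is thus at most the order of vanishing at $z$ of
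$$
F_\kappa(z)\;=\;\det\bigl(\Tt_N(z)\cdots\Tt_1(z)-e^{\imath\kappa}\bigr)\;.
$$
For all but finitely many $\kappa\in[0,2\pi)$, one has $F_\kappa(0)\neq0$. The numbers of non-positive eigenvalues of $H_\kappa(0)$ and $H_\kappa(1)$ then differ by at most the number $m_\kappa$ of zeros of $F_\kappa$ in $|z|\leq1$. By Jensen's formula,
\begin{equation}
\label{eq-Jensen}
m_\kappa\log(2)\;\leq\;\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\log|F_\kappa(2e^{\imath\varphi})|\;-\;\log|F_\kappa(0)|\;.
\end{equation}
The average of $\log|\zeta^N-e^{\imath\kappa}|$ over $\kappa$ is $N\log^+|\zeta|$. Hence the average of $\log|F_\kappa(0)|$ is $N\gamma(\Rr)$.

Fix $|z|=2$ and put $\Aa_n=\Rr(\one+\Qq_n)\cdots\Rr(\one+\Qq_1)$ and $\Aa_0=\one$. Let $\xi$ run through the $4^L$ wedge products of standard basis vectors, of all degrees $k$. Expanding the characteristic polynomial gives, for every $\kappa$,
$$
|F_\kappa(z)|\;\leq\;\sum_{k=0}^{2L}|\Tr\Lambda^k\Aa_N|\;\leq\;4^L\max_\xi\|(\Lambda^k\Aa_N)\xi\|\;.
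$$
For given $\xi$, let $\Pi_n$ be the orthogonal projection on the image under $\Aa_{n-1}$ of the plane described by $\xi$. If $\Phi$ is an orthonormal frame of this image, then $\one+\Qq_n$ changes the logarithm of its volume by
$$
\tfrac12\log\det\bigl(\Phi^*(\one+\Qq_n)^*(\one+\Qq_n)\Phi\bigr)\;\leq\;\Re e\Tr(\Pi_n\Qq_n)+\tfrac12\|\Qq_n\|_2^2\;.
$$
Here $\log\det Y\leq\Tr(Y-\one)$ for $Y>0$ was used. Each factor $\Rr$ adds at most $\Gamma(\Rr)$. Therefore
\begin{align*}
\log\|(\Lambda^k\Aa_N)\xi\|\;\leq\;{}&N\,\Gamma(\Rr)+N\,\|\EE\,\Qq_1\|_1+\frac12\sum_{n=1}^N\|\Qq_n\|_2^2\\
&+\sum_{n=1}^N\Re e\Tr\bigl(\Pi_n(\Qq_n-\EE\,\Qq_n)\bigr)\;.
\end{align*}
Only the last sum depends on $\xi$. It is a martingale with bounded increments, because $\Pi_n$ is determined by the sites before $n$. The expectation of its maximum over the finitely many $\xi$ is thus $\Oo(\sqrt N)$, uniformly in $|z|=2$. Now average \eqref{eq-Jensen} over $\kappa$ and the disorder, divide by $N$ and let $N\to\infty$. \hfill$\Box$

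\subsection{Choice of the basis change}

The matrix $\Tt$ is the direct sum of the $2\times2$ matrices $\tau_x=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ for $x=x_1,\ldots,x_L$. Given $0<\epsilon\leq1$, set
$$
\eta(x)=|x^2-4|^{\frac12}\;,\qquad u(x)=\min\bigl\{1,\max\{\eta(x),\epsilon\}\bigr\}\;.
$$

\begin{lemma}
\label{lem-channel}
For every $x\in\RR$ there is $M_x\in\mbox{\rm SL}(2,\CC)$ with $\|M_x\|^2=\|M_x^{-1}\|^2\leq6/u(x)$ such that $\Gamma(M_x\tau_xM_x^{-1})-\gamma(\tau_x)$ vanishes if $\eta(x)\geq\epsilon$, and is at most $2\epsilon$ otherwise.
\end{lemma}

\noindent {\bf Proof.} A conjugation in SU$(2)$ brings $\tau_x$ to the form $\left(\begin{smallmatrix}\zeta&c\\0&1/\zeta\end{smallmatrix}\right)$ with $|\zeta|\geq1$ and $|\zeta-\zeta^{-1}|=\eta(x)$. Comparing Hilbert-Schmidt norms gives $|c|^2=\min\{x^2,4\}$. Conjugate further by
$$
\begin{pmatrix}u^{1/2}&0\\0&u^{-1/2}\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\;,\qquad u=u(x)\;.
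$$
If $\eta(x)\geq\epsilon$, take $\beta=c/(\zeta-\zeta^{-1})$. The result is then diagonal, and $|\beta|\leq2/u$. Otherwise take $\beta=0$. The result then has determinant $1$ and norm at most $|\zeta|+2\epsilon$, so its $\Gamma$ is at most $\log|\zeta|+2\epsilon$. In both cases $\|M_x\|^2\leq u+u|\beta|^2+u^{-1}\leq6/u$. \hfill$\Box$

\vspace{.2cm}

Let $\Mm$ be the direct sum of the $M_{x_l}$. Both $\Gamma$ and $\gamma$ are additive under direct sums. Hence $\Gamma(\Rr)-\gamma(\Rr)\leq2L\epsilon$, and this difference vanishes if $\eta(x_l)\geq\epsilon$ for all $l$.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-perturb}. For $\lambda>1$ the claim is trivial, so let $\lambda\leq1$. One has $\|\Mm\|\,\|\Mm^{-1}\|\leq6/\epsilon$. Proposition~\ref{prop-Jensen} and \eqref{eq-moments} give
$$
\bigl|\Nn(E)-\overline{\Nn}(E)\bigr|\;\leq\;32\lambda^2+\frac1{\log 2}\Bigl(2\epsilon+\frac{168\lambda^2}{\epsilon}+\frac{360\lambda^2}{\epsilon^2}\Bigr)\;.
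$$
If $\delta(E)\geq\lambda^{4/3}$, choose $\epsilon=\delta(E)^{1/2}$. Then $\eta(x_l)^2\geq2\delta(E)\geq\epsilon^2$ for all $l$, so the term $2\epsilon$ is absent and the bound is $C\lambda^2/\delta(E)$. Otherwise choose $\epsilon=\lambda^{2/3}$, which gives $C\lambda^{2/3}$. \hfill$\Box$

\subsection{The thermodynamic limit}

\noindent {\bf Proof} of Theorem~\ref{theo-Anderson}. The upper bound for $d=1$ is contained in Theorem~\ref{theo-perturb}. For $d\geq2$, consider the strip with cross section $(\ZZ/\ell\ZZ)^{d-1}$, so that $L=\ell^{d-1}$. Cutting it into cubes is a perturbation of relative rank $\Oo(1/\ell)$. Hence its IDS converges at every energy to $\Nn_\lambda$ as $\ell\to\infty$.

On the strip, $T=\one$ and $t_n=\nul$. Thus no truncation is needed and $\EE\,\Qq_1=\nul$. The matrix $X$ is diagonal in the basis of plane waves, and in this basis $\EE|(v_1)_{lk}|^2=\lambda^2/L$ for all $l,k$. The $2\times2$ block of $\Qq_1$ linking the channels $l$ and $k$ is $z(v_1)_{lk}\,M_{x_l}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)M_{x_k}^{-1}$. So for $|z|=2$,
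$$
\frac1{2L}\,\EE\|\Qq_1(z)\|_2^2\;\leq\;72\,\lambda^2\Bigl(\frac1L\sum_{l=1}^L\frac1{u(x_l)}\Bigr)^2\;.
$$
The empirical distribution of the numbers $E-x_l$ converges weakly to the density of states $\varrho_{d-1}$ of $\Delta$ on $\ZZ^{d-1}$, and $1/u$ is bounded and continuous. With $\epsilon=\lambda^2$, Proposition~\ref{prop-Jensen} thus implies
$$
\log(2)\,|\Nn_\lambda(E)-\Nn_0(E)|\;\leq\;2\lambda^2+72\lambda^2\Bigl(\int dt\;\frac{\varrho_{d-1}(t)}{u(E-t)}\Bigr)^2\;.
$$
Furthermore $u(x)^{-1}\leq1+\sqrt2\,\sum_\pm(|x\pm2|+\lambda^4)^{-1/2}$.

The density $\varrho_{d-1}$ is the $(d-1)$-fold convolution power of $\varrho_1(t)=\frac1\pi(4-t^2)^{-1/2}$, $|t|<2$, and $\varrho_1\in L^{3/2}$. For $d\geq3$, Young's inequality gives $\|\varrho_{d-1}\|_{L^3}\leq\|\varrho_1\|^2_{L^{3/2}}$. As $|x|^{-1/2}$ belongs to $L^{3/2}([-1,1])$, H\"older's inequality bounds the integral by a universal constant. For $d=2$, use the elementary estimate
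$$
\int_0^4\frac{dt}{t^{1/2}(|t-a|+\lambda^4)^{1/2}}\;\leq\;C\log\Bigl(2+\frac1{|a|+\lambda^4}\Bigr)\;\leq\;C'\log\Bigl(2+\frac1{|a|+\lambda}\Bigr)
$$
for $|a|\in\{|E|,|E-4|,|E+4|\}$. This proves the upper bounds.

For the lower bounds, compare second moments:
$$
\lambda^2\;=\;\int E^2\,d(\Nn_\lambda-\Nn_0)(E)\;=\;-2\int dE\;E\,\bigl(\Nn_\lambda(E)-\Nn_0(E)\bigr)\;.
$$
The integrand vanishes outside an interval independent of $\lambda\leq1$. Hence $\sup_E|\Nn_\lambda-\Nn_0|\geq c\lambda^2$ in every dimension.

For $d=1$, let $\ell=\lceil\lambda^{-2/3}\rceil$ and $\phi_n=(-1)^n\sqrt{2/\ell}\,\sin(\pi n/\ell)$ for $0<n<\ell$, with $\phi_n=0$ elsewhere. Then
$$
\langle\phi|(\Delta+\lambda\omega+2)\phi\rangle\;\leq\;\pi^2\ell^{-2}+\lambda\,\ell^{-1/2}\,Y_\ell\;,\qquad Y_\ell=\ell^{1/2}\sum_n\phi_n^2\,\omega_n\;.
$$
As $\lambda\geq\ell^{-3/2}$, the r.h.s.\ is non-positive if $Y_\ell\leq-\pi^2$. By the central limit theorem, $Y_\ell$ converges in law to a centered Gaussian of variance $\frac32$. So this event has probability at least $c>0$ for small $\lambda$. The translates of $\phi$ by multiples of $\ell$ are orthonormal, and the Hamiltonian has no matrix elements between them. The min-max principle gives $\Nn_\lambda(-2)\geq c/\ell$, while $\Nn_0(-2)=0$. \hfill$\Box$

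\end{document}
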